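\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Cocycle conjugacy of Bernoulli shifts]{Cocycle conjugacy of Bernoulli shifts on Kirchberg algebras}
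\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countably infinite amenable group. We classify, up to cocycle conjugacy, the Bernoulli shifts of $G$ whose base is a unital Kirchberg algebra in the UCT class with finitely generated $K$-theory: two such shifts are cocycle conjugate as soon as the $C^*$-algebras on which they act are isomorphic. The main step holds for every countably infinite group. It says that replacing the base by its infinite tensor power does not change the shift up to weak $KK^G$-equivalence. It also yields a $K$-theory formula for the crossed product with no restriction on the class of the unit or on the torsion of $G$. Without finite generation the classification fails, and a single Kirchberg algebra carries infinitely many inequivalent Bernoulli shifts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The question of when two Bernoulli shifts are the same has two classical answers. Up to conjugacy, the Bernoulli shifts of ergodic theory are classified by their entropy \cite{Orn70}, and entropy also separates the non-commutative shifts on the hyperfinite $\mathrm{II}_1$-factor \cite{CS75} (see \cite{Pre26b} for the converse). Up to cocycle conjugacy, entropy disappears: by Ocneanu's theorem \cite{Ocn85}, all outer actions of a countable amenable group on that factor are equivalent.

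For a unital $C^*$-algebra $A$ and a countable group $G$, the \emph{Bernoulli shift with base $A$} is the action of $G$ on $A^{\otimes G}$ that permutes the tensor factors. If $G$ is infinite, the algebra acted upon is $A^{\otimes\infty}\coloneqq A^{\otimes\N}$, and its isomorphism class is an obvious invariant of the shift. To decide whether there are others, one has to understand the $KK^G$-class of $A^{\otimes G}$. For Kirchberg algebras and amenable groups, this is also all that one has to understand, by the theorem of Gabe--Szab\'o \cite{GS24}.

For amenable $G$, Szab\'o \cite[Corollary 6.9]{Sza18} showed that this class is trivial for $A=\cO_\infty$, and Kranz--Nishikawa \cite[Corollary 2.12]{KN} did so for all strongly self-absorbing algebras satisfying the UCT. Building on \cite{CEL13,Li19}, Chakraborty--Echterhoff--Kranz--Nishikawa \cite{CEKN24} decomposed it into induced pieces when the unit map $\Z\to K_0(A)$ is split injective, or becomes so after inverting an integer that is then inverted throughout. Their decomposition does not apply to the Cuntz algebras $\cO_n$ with $n<\infty$. There, already the restriction of the shift to a finite subgroup is hard to compute \cite{Izu19,Bun23}.

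Our main result says that the obvious invariant is the only one, provided that $K_*(A)$ is finitely generated. To make it explicit, we attach the following data to a unital, separable, nuclear $C^*$-algebra $A$ that satisfies the UCT \cite{RS87} and has finitely generated $K$-theory.
\begin{itemize}
\item Let $k$ be the largest integer dividing the image of $[1]$ in $K_0(A)/\mathrm{torsion}$, with $k=0$ if this image is zero. We agree that $\Z[1/0]=0$, $M_{0^\infty}=0$ and $M_{1^\infty}=\C$.
\item Let $\ell$ be the largest positive integer such that every prime factor of $\ell$ divides $k$ and some homomorphism $K_0(A)\to\Z/\ell$ sends $[1]$ to $1$. Put $A_0\coloneqq M_{k^\infty}\oplus\cO_{\ell+1}$.
\item Let $C$ be a cone of the unit map $\C\to A$ in $KK$. Let $\cI$ be the finite set of graded groups of the form $\Z/p^r$ or $\Z[1/k]\neq0$, concentrated in one degree, that occur as direct summands of $K_*\big(A_0\otimes(C\oplus C^{\otimes2})\big)$.
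\end{itemize}
We call $(\Z[1/k],\ell,\cI)$ the \emph{type} of $A$. It is computed from $(K_*(A),[1])$ by the K\"unneth formula.

\begin{introtheorem}[Theorem \ref{thm-classification}]\label{thmA}
Let $G$ be a countably infinite amenable group and let $A,B$ be unital Kirchberg algebras in the UCT class with finitely generated $K$-theory. The following are equivalent:
\begin{enumerate}
\item the Bernoulli shifts on $A^{\otimes G}$ and $B^{\otimes G}$ are cocycle conjugate;
\item there is a unit-preserving $KK^G$-equivalence from $A^{\otimes G}$ to $B^{\otimes G}$;
\item $A^{\otimes\infty}\cong B^{\otimes\infty}$;
\item $A$ and $B$ have the same type.
\end{enumerate}
\end{introtheorem}

In particular, the answer does not depend on $G$, which may have arbitrary torsion, and each of these shifts is cocycle conjugate to its own tensor square. Theorem \ref{thmA} is deduced from a statement that needs neither amenability nor pure infiniteness. A \emph{weak equivalence} is a $KK^G$-class that is invertible on every finite subgroup.

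\begin{introtheorem}[Theorem \ref{thm-absorb}]\label{thmB}
Let $G$ be a countably infinite group and let $A$ be a unital, separable, nuclear $C^*$-algebra in the UCT class with finitely generated $K$-theory. Then the Bernoulli shifts with bases $A$ and $A^{\otimes\infty}$ are connected by unit-preserving weak equivalences. If $G$ is a-T-menable, they are $KK^G$-equivalent.
\end{introtheorem}

For $A=M_n$, this follows from \cite[Theorem 2.8]{KN}, and for a split unit it can be read off from \cite{CEKN24}. In general, the natural inclusion $A^{\otimes G}\to(A^{\otimes\infty})^{\otimes G}$ is not an equivalence. We use a filtration that goes back to Izumi \cite{Izu19} to show that it is split, with a complement $P$ induced from finite subgroups. The new ingredient is that infinitely many copies of $P$ are already direct summands of $A^{\otimes G}$ (Proposition \ref{prop-markers}). We place them on finite subsets of $G$ that can be told apart from their own translates, much as one uses markers in symbolic dynamics. An Eilenberg swindle then removes $P$. No crossed product by a finite group ever has to be computed.

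Theorem \ref{thmB} also reduces the $K$-theory of the crossed product to the case of a Cuntz algebra and to finite groups.

\begin{introtheorem}[Theorem \ref{thm-formula}]\label{thmC}
Let $G$ be a countably infinite group satisfying the Baum--Connes conjecture with coefficients, and let $A$ be as in Theorem \ref{thmB}, of type $(\Z[1/k],\ell,\cI)$. Let $V$ be a separable nuclear $C^*$-algebra in the UCT class whose $K$-theory is the direct sum of countably infinitely many copies of each member of $\cI$. Then $K_*(A^{\otimes G}\rtimes_rG)$ is isomorphic to
\[
\big(K_*(C^*_r(G))\otimes\Z[1/k]\big)\ \oplus\ K_*\big(\cO_{\ell+1}^{\otimes G}\rtimes_rG\big)\ \oplus\ \bigoplus_{[H]}\bigoplus_{\N}K_*\big(V^{\otimes H}\rtimes H\big),
\]
where $[H]$ runs over the conjugacy classes of finite subgroups of $G$. The middle term vanishes if $\ell=1$, for instance if $K_0(A)$ is torsion-free.
\end{introtheorem}

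Finite generation is not an artifact of the proof. Without it, an invariant reminiscent of entropy survives cocycle conjugacy.

\begin{introtheorem}[Theorem \ref{thm-entropy}]\label{thmD}
There are unital Kirchberg algebras $A_1,A_2,\dotsc$ in the UCT class with isomorphic infinite tensor powers whose Bernoulli shifts are pairwise not cocycle conjugate, for every countably infinite group.
\end{introtheorem}

We do not classify the shifts up to conjugacy. For stably finite bases we obtain only the $KK$-theoretic Theorems \ref{thmB} and \ref{thmC}. A cocycle conjugacy statement there would also have to account for traces; see \cite{Pre26a} for recent work on the classification of such actions.

\section{Pointed Bernoulli shifts}\label{sec-pointed}

From now on, $G$ is a countably infinite group, and $C^*$-algebras are separable and nuclear. We use that $KK^G$ is a triangulated category with countable direct sums \cite{MN06}, and we write $\simeq$ for isomorphism in it. Recall that retracts in a triangulated category are direct summands. For a finite subgroup $H\subset G$, we have the adjunction
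\begin{equation}\label{eq-adjunction}
KK^G(\Ind_H^GY,X)\cong KK^H(Y,X),
\end{equation}
given by restriction to the summand $Y\subset\Ind_H^GY$ at the trivial coset \cite[(20)]{MN06}. Equivariant extensions of nuclear $H$-$C^*$-algebras give exact triangles in $KK^H$, and their inductive limits are homotopy colimits \cite[Proposition 2.6, Lemma 2.7]{MN06}.

It is convenient to allow non-unital bases.

\begin{definition}
A \emph{pointed algebra} is a $C^*$-algebra $A$ with a non-zero projection $e$. Unital algebras are pointed by $1$, and tensor products by $e\otimes f$. For a countable set $Z$, we let $A^{\otimes Z}$ be the inductive limit of the algebras $A^{\otimes F}$ over all finite $F\subset Z$, with connecting maps given by tensoring with $e$. It is pointed by $e^{\otimes Z}$. The \emph{unit class} $\iota\in KK^G(\C,A^{\otimes G})$ is the class of $1\mapsto e^{\otimes G}$. A \emph{pointed equivalence} is a $KK$-equivalence that preserves the $K_0$-class of the distinguished projection.
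\end{definition}

We write $X\approx Y$ if two $G$-$C^*$-algebras with unit classes are connected by a finite chain of weak equivalences, in either direction, that preserve these classes. The following facts are well known.

\begin{theorem}[{\cite{HK01,CEO04,MN06}}]\label{thm-weak}
If $G$ is a-T-menable, in particular if it is amenable, then every weak equivalence is a $KK^G$-equivalence. If $G$ satisfies the Baum--Connes conjecture with coefficients, then every weak equivalence induces an isomorphism on the $K$-theory of reduced crossed products.
\end{theorem}

For a finite group $H$, we write $N_H(B)\coloneqq B^{\otimes H}$ with the shift action.

\begin{theorem}[{\cite[Theorem 2.1]{Izu19}, \cite[Lemma 2.4]{CEKN24}}]\label{thm-Izumi}
The assignment $N_H$ extends to a functor $KK\to KK^H$ that sends the class of a $*$-homomorphism $\phi$ to the class of $\phi^{\otimes H}$.
\end{theorem}

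This functor is not additive, but it preserves equivalences, retractions and the zero object. If $Z$ is a free $H$-set, a choice of orbit representatives identifies
\begin{equation}\label{eq-free}
A^{\otimes Z}\cong N_H\big(A^{\otimes H\backslash Z}\big).
\end{equation}
In particular, $A^{\otimes G}$ restricts to $N_H(A^{\otimes\infty})$ on every finite subgroup $H\subset G$. Expanding a tensor power of a countable direct sum gives
\begin{equation}\label{eq-binomial}
N_H\Big(\bigoplus_{a\in I}P_a\Big)\cong\bigoplus_{[\gamma]\in H\backslash I^H}\Ind_{H_\gamma}^H N_{H_\gamma}\Big(\bigotimes_{H_\gamma h\in H_\gamma\backslash H}P_{\gamma(h)}\Big),
\end{equation}
where $H_\gamma$ is the stabilizer of $\gamma\colon H\to I$.

The next lemma is a variant of \cite[Section 2]{CEKN24}.

\begin{lemma}\label{lem-pointed}
If $(A,e)$ and $(B,f)$ are pointed equivalent, then so are $A^{\otimes\infty}$ and $B^{\otimes\infty}$, and $A^{\otimes G}\approx B^{\otimes G}$.
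\end{lemma}

\begin{proof}
Choose a stable Kirchberg algebra $E$ that is $KK$-equivalent to $A$ \cite[Proposition 8.4.5]{Ror02} and a non-zero projection $p\in E$ representing $[e]$. By Kirchberg's existence theorem \cite[Theorem A]{Gab24}, the equivalences $A\to E\leftarrow B$ are represented by injective $*$-homomorphisms. After conjugating by unitaries, we may assume that they send $e$ and $f$ to $p$ \cite{Cun81}. It is therefore enough to treat a $*$-homomorphism $\phi$ that is a pointed equivalence and preserves the projection. Then $\phi^{\otimes\infty}$ is an inductive limit of $KK$-equivalences and hence a $KK$-equivalence. By \eqref{eq-free} and Theorem \ref{thm-Izumi}, $\phi^{\otimes G}$ is a weak equivalence.
\end{proof}

\begin{definition}
A pointed algebra $(A,e)$ is \emph{minimal} if $eAe=\C e$. In this case, we write $J_A$ for the ideal generated by $e$ and $\pi_A\colon A\to C_A\coloneqq A/J_A$ for the quotient map.
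\end{definition}

Since $\C e\subset J_A$ is a full corner, we have an exact triangle
\[
\C\xrightarrow{\ \iota\ }A\xrightarrow{\ \pi_A\ }C_A\xrightarrow{\ \partial_A\ }\Sigma\C .
\]
If $A$ is minimal, then so is $A^{\otimes\infty}$. Every pointed algebra is pointed equivalent to a minimal one. Indeed, complete its unit map to an exact triangle with third term $C$, represent the connecting class in $KK_1(C,\C)=\mathrm{Ext}(C)$ by an extension of $C$ by the compact operators, and point this extension by a rank one projection.

\begin{proposition}\label{prop-splitting}
Let $A$ and $B$ be pointed algebras, with $B$ minimal, and put $D\coloneqq A^{\otimes\infty}$. Assume that $\id_D\otimes\partial_B=0$. Then there is a weak equivalence
\[
A^{\otimes G}\oplus\bigoplus_{[F]}\Ind_{G_F}^GN_{G_F}\big(D\otimes C_B^{\otimes G_F\backslash F}\big)\longrightarrow A^{\otimes G}\otimes B^{\otimes G},
\]
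which is the canonical inclusion on the first summand. Here $[F]$ runs over the $G$-orbits of non-empty finite subsets of $G$, and $G_F$ is the (finite) stabilizer of $F$.
\end{proposition}

\begin{proof}
Write $X=A^{\otimes G}$. Let $I_j\subset B^{\otimes G}$ be the ideal generated by the elementary tensors with at most $j$ entries outside $J_B$. The union of the $I_j$ is dense, and $I_0=J_B^{\otimes G}$ contains $\C$ as an invariant full corner. By \cite[Proposition 3.9]{KN}, applied to finite subsets of $G$, we have
\[
I_j/I_{j-1}\cong\bigoplus_{|F|=j}C_B^{\otimes F}\otimes J_B^{\otimes G\setminus F}.
\]

Fix $F$, and put $H=G_F$ and $i=|H\backslash F|$. By assumption, $\id_D\otimes\pi_B$ has a right inverse in $KK$. Using it $i$ times, we get a right inverse of $\id_D\otimes\pi_B^{\otimes i}$. By Theorem \ref{thm-Izumi} and \eqref{eq-free}, we get a right inverse of $\id_X\otimes\pi_B^{\otimes F}$ in $KK^H$. We compose it with the inclusion $B^{\otimes F}\subset I_{|F|}$ and apply \eqref{eq-adjunction}. This gives a class
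\[
P_F\coloneqq\Ind_H^G\big(X\otimes C_B^{\otimes F}\big)\longrightarrow X\otimes I_{|F|},
\]
and $P_F$ is the summand indexed by $[F]$ in the statement. The image of $B^{\otimes F}$ in $I_{|F|}/I_{|F|-1}$ lies in the summand indexed by $F$. So the composition
\[
\bigoplus_{[F],\,|F|=j}P_F\longrightarrow X\otimes I_j\longrightarrow X\otimes I_j/I_{j-1}
\]
is the inclusion of an invariant full corner, and in particular an equivalence.

Now restrict to any finite subgroup. The triangles of the filtration split, and by induction $X\oplus\bigoplus_{|F|\le j}P_F\to X\otimes I_j$ is an equivalence for every $j$. The Milnor sequence for the inductive limit of the $X\otimes I_j$ has no $\lim^1$-term, since the connecting maps are split. This gives the claim.
\end{proof}

We end this section with the construction of markers.

\begin{lemma}\label{lem-markers}
Let $H\subset G$ be a finite subgroup, $j\geq3$ and $n\geq0$. There are subsets $F\subset S\subset G$ consisting of $j$ and $j+n$ cosets $Hx$, respectively, such that $gF\subset S$ implies $g\in H$. In particular, $G_F=H$.
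\end{lemma}

\begin{proof}
Put $S_0=\emptyset$. Since $G$ is infinite, we can recursively choose $x_i\notin S_{i-1}S_{i-1}^{-1}S_{i-1}$ and put $S_i=S_{i-1}\cup Hx_i$. Then:
\begin{equation}\label{eq-miss}
\text{if a translate of a subset of $S_{i-1}$ meets $S_{i-1}$, it misses $Hx_i$.}
\end{equation}
Indeed, such a translate lies in the $H$-invariant set $S_{i-1}S_{i-1}^{-1}S_{i-1}$.

Let $F=S_j$ and $S=S_{j+n}$, and suppose that $gF\subset S$. Let $i$ be maximal such that $gF$ meets $Hx_i$. As $|F|>|H|$, the set $gF$ also meets $S_{i-1}$, so \eqref{eq-miss} rules out $i>j$. Hence $gF=F$. In the same way, $gS_{j-1}\subset S_j$ meets $S_{j-1}$ and therefore misses $Hx_j$. It follows that $gS_{j-1}=S_{j-1}$ and $gHx_j=Hx_j$, so that $g\in H$.
\end{proof}

\section{Infinite tensor powers}\label{sec-powers}

This section is non-equivariant. We call a $C^*$-algebra \emph{compact} if it satisfies the UCT and has finitely generated $K$-theory. If $Q$ is compact, then $KK(Q,-)$ commutes with inductive limits. Moreover, $Q$ is $KK$-equivalent to a finite direct sum of algebras whose $K$-theory is $\Z$ or $\Z/p^r$ in one degree. By the K\"unneth formula, each of these is a retract of its tensor cube, so $Q$ is a retract of $Q^{\otimes3}$.

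We fix a minimal pointed algebra $(A,e)$ that is compact. We define $k$, $\ell$, $A_0$ and $\cI$ as in the introduction, with $[e]$ in place of $[1]$, and put
\[
C\coloneqq C_A,\quad D\coloneqq A^{\otimes\infty},\quad M\coloneqq M_{k^\infty},\quad W\coloneqq D\otimes C,\quad V\coloneqq\bigoplus_\N W.
\]
Note that $D\cong D\otimes A\cong D\otimes D$ as pointed algebras. We call an algebra in the UCT class \emph{basic} if its $K$-theory is $\Z/p^r$ or $\Z[1/k]\neq 0$, concentrated in one degree.

\begin{lemma}\label{lem-structure}
For every compact $Q$, the algebra $D\otimes Q$ is $KK$-equivalent to a countable direct sum of basic algebras, and the torsion of its $K$-theory is bounded. In particular, $D\simeq D'\oplus T$, where $K_*(D')$ is a $\Z[1/k]$-module and $\id_T$ is annihilated by a positive integer all of whose prime factors divide $k$. The map $D\to D\otimes M$ has a right inverse in $KK$.
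\end{lemma}

\begin{proof}
Let $t$ annihilate the torsion of $K_*(A)$ and $K_*(Q)$. By the K\"unneth formula, it annihilates the torsion of $K_*(A^{\otimes n}\otimes Q)$ for all $n$, and hence that of $K_*(D\otimes Q)$. A bounded torsion subgroup is a direct summand and a direct sum of cyclic groups \cite{Fuc15}.

Denoting torsion-free quotients by a bar, we have
\[
\bar K_*(D\otimes Q)=\varinjlim\bar K_*(A)^{\otimes n}\otimes\bar K_*(Q),
\]
with connecting maps given by tensoring with $[e]$. If $k=0$, these maps vanish. Otherwise, $[e]$ is $k$ times a basis vector of $\bar K_0(A)$, and the limit is a free $\Z[1/k]$-module. The UCT gives the first assertion.

For the rest, let $T$ be the sum of the summands of $D$ with $K$-theory $\Z/p^r$ for $p\mid k$, and let $D'$ be the sum of the others. Then $T\otimes M\simeq0$, and $D'\to D'\otimes M$ is an equivalence.
\end{proof}

\begin{lemma}\label{lem-phantom}
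We have $\id_D\otimes\partial_A=0$.
\end{lemma}

\begin{proof}
Let $z\coloneqq\id_D\otimes\partial_A\colon W\to\Sigma D$. Its restriction to $A^{\otimes n}\otimes C$ factors through
\[
A^{\otimes n}\otimes C\xrightarrow{\id\otimes\partial_A}\Sigma A^{\otimes n}\xrightarrow{\id\otimes\iota}\Sigma A^{\otimes n}\otimes A,
\]
which is zero. Hence $z$ vanishes on every map from a compact algebra to $W$. By Lemma \ref{lem-structure}, it remains to see that $z$ vanishes on the summands of $W$ of the form $M$ or $\Sigma M$, for $k\geq1$. For this it is enough that $KK_*(M,D)\to KK_*(\C,D)$ is injective. Now $KK_*(M,T)=0$, because $k$ acts on this group both invertibly and nilpotently, and $KK_*(M,D')\cong K_*(D')$ by the UCT.
\end{proof}

We will often use the Eilenberg swindle in the following form. If $Y$ is a retract of $V$, then $Y\oplus V\simeq V$, since $V\simeq\bigoplus_\N V$. If in addition $V$ is a retract of $Y$, then $Y\simeq Y\oplus V\simeq V$.

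\begin{lemma}\label{lem-W}
The following hold.
\begin{enumerate}
\item\label{item-W1} For every $j\geq1$, the algebras $W$ and $W^{\otimes j}\cong D\otimes C^{\otimes j}$ are retracts of each other. In particular, $V\otimes V\simeq V$.
\item\label{item-W2} There is an equivalence $D\oplus V\simeq D\otimes D$ that is $\id_D\otimes\iota$ on the first summand. Hence $\id_D\otimes\partial_D=0$, and $D\otimes C_D^{\otimes j}\simeq V$ for all $j\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-phantom}, $D\otimes A\simeq D\oplus W$, so $W$ is a retract of $D$. Hence $D\otimes C^{\otimes(j+1)}$ is a retract of $D\otimes C^{\otimes j}$. Conversely, $C$ is a retract of $C^{\otimes j}$ for every odd $j$. This proves \eqref{item-W1}.

Again by Lemma \ref{lem-phantom}, each map $D\otimes A^{\otimes n}\to D\otimes A^{\otimes(n+1)}$ is the inclusion of a direct summand with complement $W$. We obtain a class $D\oplus V\to D\otimes D$ that is an isomorphism on $K$-theory, and so an equivalence. It follows that $\id_D\otimes\partial_D=0$ and $D\otimes C_D\simeq V$. Finally, $D\otimes C_D^{\otimes j}\cong(D\otimes C_D)^{\otimes j}\simeq V$.
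\end{proof}

We can now put $D$ into a normal form. This is needed for the explicit invariant and for Theorem \ref{thmC}, but not for Theorem \ref{thmB}.

\begin{proposition}\label{prop-normal}
The algebra $D$ is pointed equivalent to $A_0\oplus V$, pointed by $(1,0)$. Moreover,
\[
V\simeq A_0\otimes V\simeq\bigoplus_\N A_0\otimes(C\oplus C^{\otimes2}).
\]
\end{proposition}

\begin{proof}
Let $u=(u',u_T)\in K_0(D')\oplus K_0(T)$ be the unit class. If $k\geq1$, the proof of Lemma \ref{lem-structure} shows that $u'$ generates a direct summand $\Z[1/k]$.

Let $\ell'$ be the order of $u_T$. For $y\in K_*(T)$, we have $\ell'y\times u=0$ in $K_*(D\otimes D)$, because $T\otimes D'\simeq0$. By Lemma \ref{lem-W}\eqref{item-W2}, this forces $\ell'y=0$. So $\ell'$ is the exponent of $K_*(T)$, and $u_T$ generates a direct summand $\Z/\ell'$. Projecting onto it, we see that $\ell'\le\ell$. Conversely, $[e]^{\otimes n}$ has order $\ell$ in $K_0(A)^{\otimes n}\otimes\Z/\ell$, and $K_0(A)^{\otimes n}$ is a direct summand of $K_0(A^{\otimes n})$ by the K\"unneth formula. Hence $u$ has order $\ell$ in $K_0(D)\otimes\Z/\ell=K_0(T)\otimes\Z/\ell$. Thus $\ell'=\ell$.

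By the UCT, there is a pointed equivalence $D\simeq A_0\oplus D_1$ with unit class $(1,0)$. Then $D_1$ is a retract of $C_D$. It is also a retract of $D\otimes D_1$, since $\iota\otimes\id_D$ has a left inverse. So $D_1$ is a retract of $D\otimes C_D\simeq V$, and we get pointed equivalences
\[
D\cong D\otimes D\simeq D\oplus V\simeq A_0\oplus D_1\oplus V\simeq A_0\oplus V.
\]

Next, $A_0\otimes V$ is a retract of $D\otimes V\cong V$. Conversely, let $P$ be a basic summand of $W$. As $P$ is a retract of $D$, either $P\simeq M\otimes P$, or $K_*(P)$ is annihilated by $\ell$ and $P$ is a retract of $\cO_{\ell+1}\otimes P$. So $V$ is a retract of $A_0\otimes V$, and $V\simeq A_0\otimes V$.

Let $V'$ denote the last algebra in the statement. It is a retract of $V$ by Lemma \ref{lem-W}\eqref{item-W1}. Since $A_0$ is a retract of $D$, we have $\id_{A_0}\otimes\partial_A=0$. As in the proof of Lemma \ref{lem-W}\eqref{item-W2}, $A_0\otimes D$ is then a direct sum of copies of the algebras $A_0\otimes C^{\otimes j}$ with $j\geq0$. Hence $V\simeq A_0\otimes V$ is a direct sum of such algebras with $j\geq1$. By the K\"unneth formula, every indecomposable graded summand of $K_*(C^{\otimes j})$ already occurs for $j=1$ or $j=2$. So $V$ is a retract of $V'$, and $V\simeq V'$.
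\end{proof}

In particular, $K_*(V)$ is the direct sum of countably infinitely many copies of each member of $\cI$, in agreement with the notation of Theorem \ref{thmC}.

\begin{corollary}\label{cor-type}
Two compact pointed algebras have the same type if and only if their infinite tensor powers are pointed equivalent.
\end{corollary}

\begin{proof}
By Lemma \ref{lem-pointed}, we may assume that the algebras are minimal. The type determines $D$ by Proposition \ref{prop-normal}. Conversely, $\bar K_0(D)$ is zero if $k=0$ and a non-zero free $\Z[1/k]$-module otherwise, so it determines $\Z[1/k]$. Then $\ell$ is the exponent of $K_*(T)$, and $\cI$ is read off from $V\simeq D\otimes C_D$.
\end{proof}

\section{Absorption and classification}\label{sec-main}

We keep the notation of Section \ref{sec-powers} for the following proposition, which is the heart of the argument.

\begin{proposition}\label{prop-markers}
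Let $L=\C$, or let $L=M$ and $k\geq1$. Let $(H_i)_{i\in\N}$ be finite subgroups of $G$, and let $(Q_i)_{i\in\N}$ be compact algebras such that $P_i\coloneqq Q_i\otimes L$ is a retract of $W\otimes L$. Put
\[
P\coloneqq\bigoplus_{i\in\N}\Ind_{H_i}^GN_{H_i}(P_i).
\]
Then there are $u\in KK^G(P,A^{\otimes G})$ and $v\in KK^G(A^{\otimes G},P)$ with $v\circ u=\id_P$ and $v\circ\iota=0$. Moreover, there is a unit-preserving $KK^G$-equivalence $A^{\otimes G}\oplus P\simeq A^{\otimes G}$.
\end{proposition}

\begin{proof}
We first work with $X\coloneqq A^{\otimes G}\otimes L^{\otimes G}$ in place of $A^{\otimes G}$. For each $i$, we fix an $H_i$-equivariant identification $L^{\otimes G}\cong N_{H_i}(L)$, using \eqref{eq-free} and $L^{\otimes\infty}\cong L$.

We choose finite sets $F_i\subset S_i\subset G$ recursively. Given those with smaller index, pick $j\geq3$ larger than $|S_{i'}|$ for all $i'<i$. By Lemma \ref{lem-W}\eqref{item-W1}, there are classes
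\[
P_i\xrightarrow{\ \sigma_i\ }C^{\otimes j}\otimes D\otimes L\xrightarrow{\ \rho_i\ }P_i
\]
with $\rho_i\circ\sigma_i=\id$. By Lemma \ref{lem-phantom}, $\sigma_i$ lifts to $A^{\otimes j}\otimes D\otimes L$. We have $KK(P_i,Y\otimes L)\cong KK(Q_i,Y\otimes L)$ naturally in $Y$, and $Q_i$ is compact. So the lift comes from a class
\[
\tilde\sigma_i\colon P_i\to A^{\otimes j}\otimes A^{\otimes n}\otimes L
\]
for some $n$. Let $F_i\subset S_i$ be given by Lemma \ref{lem-markers} for $H_i$, $j$ and $n$. Enumerate the cosets of $H_i$ in $G\setminus F_i$, starting with the $n$ cosets in $S_i$. Then \eqref{eq-free} turns $N_{H_i}(\tilde\sigma_i)$ and $N_{H_i}(\rho_i)$ into $H_i$-equivariant classes
\[
N_{H_i}(P_i)\to A^{\otimes S_i}\otimes L^{\otimes G},\qquad C^{\otimes F_i}\otimes A^{\otimes G\setminus F_i}\otimes L^{\otimes G}\to N_{H_i}(P_i).
\]
By \eqref{eq-adjunction}, the first of these classes, followed by the inclusion into $X$, assemble to a class $u_0\colon P\to X$.

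Let $\mathcal F$ be the set of all translates of the $F_i$. Consider the equivariant $*$-homomorphism
\[
\Pi\colon X\to\bigoplus_{F\in\mathcal F}C^{\otimes F}\otimes A^{\otimes G\setminus F}\otimes L^{\otimes G}
\]
whose $F$-component is $\pi_A^{\otimes F}\otimes\id$. Since $\pi_A(e)=0$, this component vanishes on $A^{\otimes S}\otimes L^{\otimes G}$ unless $F\subset S$. So $\Pi$ does take values in the $c_0$-direct sum, and it annihilates the distinguished projection. The sets $F_i$ have distinct cardinalities and stabilizers $H_i$, so the target of $\Pi$ is
\[
\bigoplus_i\Ind_{H_i}^G\big(C^{\otimes F_i}\otimes A^{\otimes G\setminus F_i}\otimes L^{\otimes G}\big).
\]
We let $v_0\colon X\to P$ be $\Pi$ followed by $\bigoplus_i\Ind_{H_i}^GN_{H_i}(\rho_i)$.

Let us compute $v_0\circ u_0$ on the $i$-th summand of $P$. The restriction of $\Pi$ to $A^{\otimes S_i}\otimes L^{\otimes G}$ involves only the finitely many $F\in\mathcal F$ with $F\subset S_i$. A translate of $F_{i'}$ with $i'>i$ is too large to be among them. The only translate of $F_i$ among them is $F_i$ itself, by Lemma \ref{lem-markers}. Its contribution is adjoint to $N_{H_i}(\rho_i\circ\sigma_i)=\id$, so it is the inclusion of the $i$-th summand. Thus $v_0\circ u_0=\id+R$, where $R$ maps the $i$-th summand into the sum of the previous ones. The series $\sum_m(-R)^m$ is finite on each summand and defines an inverse of $v_0\circ u_0$.

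On a finite subgroup $H$, the inclusion $\kappa\colon A^{\otimes G}\to X$ is $N_H$ applied to $D\to D\otimes L$. It has a right inverse in $KK^H$ by Lemma \ref{lem-structure} and Theorem \ref{thm-Izumi}. By \eqref{eq-adjunction}, we can write $u_0=\kappa\circ u$. Then $u$ and $v\coloneqq(v_0\circ u_0)^{-1}\circ v_0\circ\kappa$ are as required.

For the last assertion, apply the first one to a sequence in which every pair $(H_i,Q_i)$ is repeated infinitely often. We get $A^{\otimes G}\simeq Y\oplus\bigoplus_\N P$, with the unit class in the summand $Y$. Adding one more copy of $P$ changes nothing.
\end{proof}

\begin{theorem}\label{thm-absorb}
Let $G$ be a countably infinite group and let $A$ be a pointed algebra in the UCT class with finitely generated $K$-theory. Then $A^{\otimes G}\approx(A^{\otimes\infty})^{\otimes G}$. If $G$ is a-T-menable, there is a unit-preserving $KK^G$-equivalence between these algebras.
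\end{theorem}

\begin{proof}
By Lemma \ref{lem-pointed}, we may assume that $A$ is minimal. Lemma \ref{lem-W}\eqref{item-W2} allows us to apply Proposition \ref{prop-splitting} with $B=D$. Since $A\otimes D\cong D$, we obtain
\[
D^{\otimes G}\cong A^{\otimes G}\otimes D^{\otimes G}\approx A^{\otimes G}\oplus P,\qquad P\coloneqq\bigoplus_{[F]}\Ind_{G_F}^GN_{G_F}(V).
\]
By Lemma \ref{lem-structure}, $V$ is equivalent to a direct sum of basic retracts of $W$. A finite, non-empty tensor product of these is again a retract of $W$, by Lemma \ref{lem-W}\eqref{item-W1}. It is either compact or equivalent to $Q\otimes M$ with $Q$ compact, and in the second case it is also a retract of $W\otimes M$.

So \eqref{eq-binomial} gives $P\simeq P'\oplus P''$, where $P'$ and $P''$ are of the form considered in Proposition \ref{prop-markers}, with $L=\C$ and $L=M$ respectively. (If $k=0$, then $P''=0$.) Applying that proposition twice, we find unit-preserving equivalences
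\[
A^{\otimes G}\oplus P'\oplus P''\simeq A^{\otimes G}\oplus P''\simeq A^{\otimes G}.
\]
The last assertion follows from Theorem \ref{thm-weak}.
\end{proof}

To pass to cocycle conjugacy, we need the following case of the dynamical Kirchberg--Phillips theorem.

\begin{theorem}[{Gabe--Szab\'o \cite[Section 6]{GS24}}]\label{thm-GS}
Two outer actions of a countable amenable group $G$ on unital Kirchberg algebras are cocycle conjugate if there is a $KK^G$-equivalence between them that preserves the unit class.
\end{theorem}

\begin{theorem}\label{thm-classification}
Let $G$ be a countably infinite amenable group and let $A,B$ be unital Kirchberg algebras in the UCT class with finitely generated $K$-theory. The following are equivalent:
\begin{enumerate}
\item\label{item-cc} the Bernoulli shifts on $A^{\otimes G}$ and $B^{\otimes G}$ are cocycle conjugate;
\item\label{item-kk} there is a unit-preserving $KK^G$-equivalence from $A^{\otimes G}$ to $B^{\otimes G}$;
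\item\label{item-iso} $A^{\otimes\infty}\cong B^{\otimes\infty}$;
\item\label{item-type} $A$ and $B$ have the same type.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{item-cc} $\implies$ \eqref{item-iso}: A cocycle conjugacy includes an isomorphism of the underlying algebras.

\eqref{item-iso} $\implies$ \eqref{item-kk}: The shifts with bases $A^{\otimes\infty}$ and $B^{\otimes\infty}$ are conjugate. Apply Theorem \ref{thm-absorb} to $A$ and to $B$.

\eqref{item-kk} $\implies$ \eqref{item-cc}: Both $A^{\otimes G}$ and $B^{\otimes G}$ are unital Kirchberg algebras. Placing a non-scalar element of the base at a sequence of distinct sites gives a central sequence that no $g\neq1$ fixes asymptotically. So both shifts are outer, and Theorem \ref{thm-GS} applies.

\eqref{item-iso} $\Leftrightarrow$ \eqref{item-type}: This follows from Corollary \ref{cor-type} and the Kirchberg--Phillips theorem \cite{Phi00}.
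\end{proof}

\begin{example}
Let $G$ be countably infinite and amenable. All bases below are unital Kirchberg algebras in the UCT class.
\begin{enumerate}
\item For $\cO_{n+1}$, we have $k=0$ and $\ell=n$, and $\cI$ consists of the primary components of $\Z/n$ in both degrees. All finite tensor powers of $\cO_{n+1}$ have this type, so their shifts are cocycle conjugate.
\item Let $K_0(A)=\Z^r$ with $r\geq2$, $K_1(A)=0$ and $[1]\neq0$. Then $\ell=1$, and $\cI$ consists of $\Z[1/k]$ in degree zero. These shifts are classified by the set of primes dividing $[1]$. The rank $r$ is forgotten.
\item Let $K_0(A)=\Z\oplus\Z/p$ with $[1]=(p,1)$, and $K_1(A)=0$. Then $k=\ell=p$, and $\cI$ consists of $\Z/p$ in both degrees.
\end{enumerate}
\end{example}

\begin{remark}
Theorem \ref{thm-classification} is false for finite groups. Let $A$ and $B$ have $[1]=0$ and $K$-theory $\Z$, concentrated in degree zero for $A$ and in degree one for $B$. Then $A\otimes A\cong B\otimes B$, but the two flips act on $K_0=\Z$ by $+1$ and $-1$, respectively.
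\end{remark}

We turn to the $K$-theory of the crossed product.

\begin{theorem}\label{thm-formula}
Let $G$ be a countably infinite group satisfying the Baum--Connes conjecture with coefficients, and let $A$ be a pointed algebra in the UCT class with finitely generated $K$-theory. With $k$, $\ell$ and $V$ as above, $K_*(A^{\otimes G}\rtimes_rG)$ is isomorphic to
\[
\big(K_*(C^*_r(G))\otimes\Z[1/k]\big)\ \oplus\ K_*\big(\cO_{\ell+1}^{\otimes G}\rtimes_rG\big)\ \oplus\ \bigoplus_{[H]}\bigoplus_{\N}K_*\big(V^{\otimes H}\rtimes H\big),
\]
where $[H]$ runs over the conjugacy classes of finite subgroups. If $\ell=1$, the middle term vanishes.
\end{theorem}

\begin{proof}
We may assume that $A$ is minimal. Point $\C\oplus V$ by $(1,0)$, so that $(\C\oplus V)^{\otimes G}=\bigoplus_FV^{\otimes F}$, with $F$ ranging over all finite subsets of $G$. By Proposition \ref{prop-normal}, $D$ is pointed equivalent to $A_0\otimes(\C\oplus V)$. Theorem \ref{thm-absorb} and Lemma \ref{lem-pointed} give
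\[
A^{\otimes G}\approx A_0^{\otimes G}\oplus\bigoplus_{[F],\,F\neq\emptyset}\Ind_{G_F}^GN_{G_F}\big(A_0^{\otimes\infty}\otimes V^{\otimes G_F\backslash F}\big).
\]

Since $M\otimes\cO_{\ell+1}\simeq0$, the projection $A_0^{\otimes\infty}\to M^{\otimes\infty}\oplus\cO_{\ell+1}^{\otimes\infty}$ is a $KK$-equivalence. By \eqref{eq-free} and \eqref{eq-binomial}, the projection $A_0^{\otimes G}\to M^{\otimes G}\oplus\cO_{\ell+1}^{\otimes G}$ is then a weak equivalence. By \cite[Corollary 2.11]{KN}, we have $K_*(M^{\otimes G}\rtimes_rG)\cong K_*(C^*_r(G))\otimes\Z[1/k]$. If $\ell=1$, then $\cO_{\ell+1}^{\otimes G}$ is weakly equivalent to zero by \eqref{eq-free}. This accounts for the first two terms.

The K\"unneth formula gives $A_0^{\otimes\infty}\simeq A_0\oplus\bigoplus_\N\cO_{\ell+1}^{\otimes2}$. From $A_0\otimes V\simeq V\simeq V\otimes V$ and the swindle, we get $A_0^{\otimes\infty}\otimes V^{\otimes j}\simeq V$ for all $j\geq1$. By Lemma \ref{lem-markers}, every finite subgroup is the stabilizer of finite sets of arbitrarily large size. So each conjugacy class $[H]$ occurs for infinitely many orbits $[F]$. Theorem \ref{thm-weak} and Green's imprimitivity theorem complete the proof.
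\end{proof}

Finite generation was used in Proposition \ref{prop-markers} to move a summand of $W$ onto arbitrarily many sites. We end by showing what happens when this is impossible.

\begin{theorem}\label{thm-entropy}
Let $\fn$ be the formal product of all primes, and let $\Q_{\fn^j}$ be the group of rationals whose denominator divides $\fn^j$. For $r\geq1$, let $A_r$ be the unital Kirchberg algebra in the UCT class with
\[
K_0(A_r)=\Z\oplus\Q_\fn^{\,r},\qquad[1]=(1,0),\qquad K_1(A_r)=0.
\]
Then the algebras $A_r^{\otimes\infty}$ are all isomorphic. For every countably infinite group $G$, the Bernoulli shifts on the $A_r^{\otimes G}$ are pairwise not cocycle conjugate.
\end{theorem}

\begin{proof}
Put $\Lambda=\Q_\fn^{\,r}$. By the K\"unneth formula, $K_1(A_r^{\otimes G})=0$, and
\[
K\coloneqq K_0(A_r^{\otimes G})\cong\bigoplus_{F\subset G\text{ finite}}\Lambda^{\otimes F}
\]
as a $\Z[G]$-module, with the unit generating the summand for $F=\emptyset$. The group $\Lambda^{\otimes F}$ is a direct sum of copies of $\Q_{\fn^{|F|}}$. So as a group with a distinguished element, $K\cong\Z\oplus\bigoplus_{j\geq1}\bigoplus_\N\Q_{\fn^j}$, independently of $r$. The first claim follows from the Kirchberg--Phillips theorem.

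Let $K^{(j)}\subset K$ be the subgroup generated by the images of all homomorphisms $\Q_{\fn^j}\to K$. There is no non-zero homomorphism $\Q_{\fn^j}\to\Q_{\fn^i}$ for $i<j$, while for $i\geq j$ the images of such homomorphisms generate $\Q_{\fn^i}$. Hence $K^{(j)}=\bigoplus_{|F|\geq j}\Lambda^{\otimes F}$, and $K^{(1)}/K^{(2)}\cong\Lambda\otimes\Z[G]$. The group of $G$-coinvariants of this module has rank $r$. A cocycle conjugacy induces an isomorphism of $\Z[G]$-modules on $K_0$, so it preserves $r$.
\end{proof}

\end{document}
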